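\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm,a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jn}{\langle\nabla\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[A short proof of scattering for mass-critical NLKG]{A short proof of scattering for the mass-critical nonlinear Klein-Gordon equations in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

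\begin{abstract}
We give a short proof of the theorem of X. Cheng, Z. Guo, and S. Masaki on the mass-critical nonlinear Klein-Gordon equation in dimensions $d\ge3$: defocusing solutions scatter, and focusing solutions below the ground state energy either scatter or blow up. A Morawetz estimate forces a non-scattering solution to concentrate at large scales. The weak limits at these scales solve the mass-critical Schr\"odinger equation, so that Dodson's theorem and Bessel's inequality bound the number of concentrations. No profile decomposition, stability theory, Lorentz boost or minimal non-scattering solution is needed.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of real-valued solutions to the mass-critical nonlinear Klein-Gordon equation (NLKG)
\begin{equation}\label{NLKG}
\begin{cases}
-\partial_t^2u+\Delta u-u=\mu|u|^{\frac4d}u,\qquad (t,x)\in\R\times\R^d,\\
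(u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{cases}
\end{equation}
with $d\ge3$. The sign $\mu=1$ is defocusing and $\mu=-1$ is focusing. The flow conserves the energy
\[
E=E(u,u_t)=\int_{\R^d}\frac12\left(u_t^2+|\nabla u|^2+u^2\right)+\frac{\mu d}{2(d+2)}|u|^{\frac{2(d+2)}d}\dd x .
\]

For powers strictly between the mass-critical and the energy-critical one, energy scattering is due to \cite{Br,GV2,N1} in the defocusing case, and to \cite{IMN} in the focusing case below the ground state. At the mass-critical power, solutions spread over large length scales remain truly nonlinear and are governed by the mass-critical nonlinear Schr\"odinger equation (NLS). K. Nakanishi \cite{N3} showed that space-time bounds for NLKG imply those for NLS. The converse passage was made by R. Killip, B. Stovall, and M. Visan \cite{KSV} for $d=2$, by M. Ikeda, T. Inui, and M. Okamoto \cite{IIO} for $d=1$, and by X. Cheng, Z. Guo, and S. Masaki \cite{CGM} for $d\ge3$.

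Our aim is a simpler proof of the last result. Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+Q^{1+\frac4d}=0$.

\begin{theorem}[\cite{CGM}]\label{main}
Let $d\ge3$ and $(u_0,u_1)\in H^1(\R^d)\times L^2(\R^d)$, and let $u$ be the maximal solution of \eqref{NLKG}.

(i) If $\mu=1$, then $u$ is global and scatters: for some finite energy solutions $u_\pm$ of the linear Klein-Gordon equation,
\[
\|u(t)-u_\pm(t)\|_{H^1}+\|\partial_tu(t)-\partial_tu_\pm(t)\|_{L^2}\to0\quad\text{as }t\to\pm\infty .
\]

(ii) If $\mu=-1$ and $E(u_0,u_1)<E(Q,0)$, then $\|u_0\|_{L^2}\ne\|Q\|_{L^2}$. The solution is global and scatters if $\|u_0\|_{L^2}<\|Q\|_{L^2}$. It blows up in finite time, in both directions, if $\|u_0\|_{L^2}>\|Q\|_{L^2}$.
\end{theorem}

The proof in \cite{CGM}, like that in \cite{KSV}, follows the method of Kenig and Merle \cite{KM}. It builds a profile decomposition with Lorentz boosts, turns NLS solutions into global approximate solutions of \eqref{NLKG}, superposes nonlinear profiles by a stability theorem, and extracts a minimal non-scattering solution, which a virial argument then excludes. We work instead with the given solution, in three steps.

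First, we find times $T_n\to\infty$ from which the free evolution is small in $L^\infty_tL_x^{2+4/d}$. The tool is Nakanishi's Morawetz estimate for the defocusing equation \cite{N1,N2}, and the use of Gagliardo-Nirenberg inequalities along hyperboloids also comes from his work. Our addition is that below the ground state the $L^2$ norm of $u$ on \emph{every spacelike graph} is less than $\|Q\|_{L^2}$. This makes the estimate coercive in the focusing case, with no symmetry assumption. We then split the Duhamel integral into a recent and a distant part, as in Morawetz-Strauss \cite{MS} and Dodson-Murphy \cite{DM}. For radial solutions of NLKG that scheme was carried out by Z. Guo and J. Shen \cite{GS1,GS2}.

Second, if $u$ does not scatter, we cut the time after $T_n$ into $K$ intervals of equal small Strichartz norm and find a bubble of concentration in each, following Bourgain \cite{Bo}. By the first step all the bubbles have large scale. As $K$ is fixed, the solution is \emph{already bounded} in the Strichartz norm on these intervals. So we can take weak limits of $u$ around each bubble, and need not construct approximate solutions. The limits solve NLS. The limit equation is the one found in \cite{KSV,CGM} (see also \cite{MN}), but here the non-algebraic nonlinearity is averaged by the Riemann-Lebesgue lemma alone.

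Finally, we count the bubbles. Each contributes a fixed amount to the Strichartz norm of an NLS solution, and Dodson's theorem bounds that norm by the $L^2$ norm. Different NLS solutions come from asymptotically orthogonal parts, in the sense of Bahouri-G\'erard \cite{BG}, of the data at time $T_n$. This bounds $K$.

Two deep results are quoted, both of which \cite{CGM} also quotes: Dodson's theorem on NLS and Tao's bilinear restriction estimate. Besides the standard local theory and the sharp Gagliardo-Nirenberg inequality, we also quote two linear facts, the Christ-Kiselev lemma and the Lorentz space form of the Stein-Tomas theorem. No result of \cite{CGM} or \cite{KSV} is used. The method of those papers gives in addition a bound for the Strichartz norm in terms of the energy alone. That bound is not part of Theorem \ref{main}, and we do not recover it.

\section{Preliminary}

\subsection{Definition and notations}
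Throughout,
\[
p=2+\tfrac4d,\qquad f(z)=|z|^{p-2}z,\qquad \omega(\xi)=\jb\xi=(1+|\xi|^2)^{\frac12}.
\]
Thus $\frac2p=\frac d{d+2}=d(\frac12-\frac1p)$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$ and $\jb{\cdot,\cdot}$ for the $L^2$ pairing. The spaces $L^q_tL^r_x(I)$ and $L^r_{t,x}(I)$ are taken over $I\times\R^d$, and $I$ is omitted if $I=\R$. We put $S_I(u)=\|u\|^p_{L^p_{t,x}(I)}$. The Fourier transform is unitary, and $m(D)$ is the multiplier with symbol $m$. We let $P_{\le N}=1-P_{>N}$ be a smooth frequency cutoff whose symbol equals $1$ on $\{|\xi|\le N\}$, and $P_\cC=1_\cC(D)$ for a set $\cC$.

With $v=u+i\jn^{-1}u_t$, equation \eqref{NLKG} and its energy become
\begin{equation}\label{first}
i\partial_tv-\jn v=\mu\jn^{-1}f(u),\qquad u=\Re v,\qquad 2E=\|v\|_{H^1}^2+\tfrac{2\mu}p\|u\|_p^p .
\end{equation}
The free evolution from time $a$ is denoted by
\[
z_a(t)=e^{-i(t-a)\jn}v(a).
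\]

\subsection{Well-posedness theory}
The equation is energy-subcritical, and we take its local theory for granted \cite{GV1}. There is a unique solution $v\in C_tH^1$, on a time interval depending only on $\|v(0)\|_{H^1}$. It depends continuously on the data and conserves the energy, and $u$ has propagation speed at most one. We also use the dispersive estimates (see \cite{Br,GV2})
\begin{align}
\|e^{-it\jn}\jn^{-1}g\|_p&\lesssim|t|^{-\frac2p}\|g\|_{p'},\label{disp}\\
\|e^{-it\jn}\jn^{-1}P_{\le N}g\|_r&\lesssim_N|t|^{-d(\frac12-\frac1r)}\|g\|_{r'},\qquad 2\le r\le\infty.\label{displow}
\end{align}
Let $\mathcal DF(t)=\int_{-\infty}^te^{-i(t-s)\jn}\jn^{-1}F(s)\dd s$. By \eqref{disp}, the Hardy-Littlewood-Sobolev inequality and $TT^*$, we have the Strichartz estimates
\begin{gather}
\|e^{-it\jn}g\|_{L^p_{t,x}}\lesssim\|g\|_{H^{1/2}},\qquad \|\mathcal DF\|_{L^\infty_tH^{1/2}}\lesssim\|F\|_{L^{p'}_{t,x}},\label{str}\\
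\|\mathcal DF\|_{L^q_tL^p_x}\lesssim\|F\|_{L^{\tilde q}_tL^{p'}_x},\qquad q\in\{p,2p\},\quad \tfrac1{\tilde q}=\tfrac1q+\tfrac{p-2}p.\label{inh}
\end{gather}
Write $\delta_hg=g(\cdot+h)-g$ for $h\in\R^d$.

\begin{lemma}\label{small}
There is $\eta=\eta(d)>0$ such that, if $J=[a,b]$ and $S_J(u)\le\eta^p$, then for $q\in\{p,2p\}$
\begin{gather}
\|v\|_{L^q_tL^p_x(J)}\le2\|z_a\|_{L^q_tL^p_x(J)},\qquad \|z_b\|_{L^q_tL^p_x([b,\infty))}\le2\|z_a\|_{L^q_tL^p_x([a,\infty))},\label{small1}\\
\|\delta_hv\|_{L^\infty_tH^{1/2}(J)}+\|\delta_hv\|_{L^p_{t,x}(J)}\lesssim\|\delta_hv(a)\|_{H^{1/2}}.\label{small2}
\end{gather}
\end{lemma}

\begin{proof}
The function $-i\mu\mathcal D(1_Jf(u))$ equals $v-z_a$ on $J$ and $z_b-z_a$ on $[b,\infty)$. By \eqref{inh} and H\"older's inequality, its $L^q_tL^p_x$ norm is at most $C\eta^{p-2}\|v\|_{L^q_tL^p_x(J)}$. Taking $C\eta^{p-2}\le\frac12$ gives \eqref{small1}. The bound \eqref{small2} follows in the same way from \eqref{str}, \eqref{inh} and $\|\delta_hf(u)\|_{L^{p'}_{t,x}(J)}\lesssim\eta^{p-2}\|\delta_hv\|_{L^p_{t,x}(J)}$.
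\end{proof}

\begin{corollary}\label{crit}
If $u$ is global and $S_{[0,\infty)}(u)<\infty$, then $u$ scatters as $t\to\infty$.
\end{corollary}

\begin{proof}
By \eqref{str}, $e^{it\jn}v(t)$ has a limit $v_+$ in $H^{1/2}$. Choose $a$ with $S_{[a,\infty)}(u)\le\eta^p$. Then \eqref{small2} gives $\|\delta_h(e^{it\jn}v(t)-v_+)\|_{H^{1/2}}\lesssim\|\delta_hv(a)\|_{H^{1/2}}$ for $t\ge a$. Since
\[
\|g\|_{H^1}^2\sim\|g\|_{H^{1/2}}^2+\int_{\R^d}\|\delta_hg\|_{H^{1/2}}^2|h|^{-d-1}\dd h,
\]
the convergence holds in $H^1$, by dominated convergence.
\end{proof}

\subsection{Variational estimate}
Let $M_Q=\|Q\|_2^2$. Weinstein's sharp Gagliardo-Nirenberg inequality \cite{W} reads
\begin{equation}\label{GN}
\tfrac2p\|g\|_p^p\le\big(\|g\|_2^2/M_Q\big)^{\frac2d}\|\nabla g\|_2^2,
\end{equation}
with equality for $g=Q$. In particular $2E(Q,0)=M_Q$. The classical argument of Payne and Sattinger \cite{PS} gives everything in Theorem \ref{main}(ii) except scattering.

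\begin{proposition}\label{var}
Let $\mu=-1$ and $2E<M_Q$. Then $\|u_0\|_2^2\ne M_Q$. If $\|u_0\|_2^2>M_Q$, the lifespan of $u$ is bounded. If $\|u_0\|_2^2<M_Q$, then $u$ is global and
\[
\|u(t)\|_2^2\le2E,\qquad\|v(t)\|_{H^1}^2\le\frac{2E}{1-\kappa},\qquad\text{where }\kappa=(2E/M_Q)^{\frac2d}<1 .
\]
\end{proposition}

\begin{proof}
Put $y(t)=\|u(t)\|_2^2$. By \eqref{GN},
\begin{equation}\label{trap}
M_Q>2E\ge\|u_t\|_2^2+y+\big(1-(y/M_Q)^{\frac2d}\big)\|\nabla u\|_2^2 .
\end{equation}
So $y$ never equals $M_Q$. If $y<M_Q$, then \eqref{trap} gives first $y\le2E$ and then the $H^1$ bound, whence global existence.

Let $y>M_Q$. Since $(y/M_Q)^{2/d}-1\le\frac2d(y/M_Q-1)$, \eqref{trap} gives $\|\nabla u\|_2^2\ge\frac d2M_Q$, and so $(p-2)\|u\|_{H^1}^2\ge pM_Q$. By the equation,
\[
y''=(p+2)\|u_t\|_2^2+(p-2)\|u\|_{H^1}^2-2pE\ge(p+2)\|u_t\|_2^2+p(M_Q-2E).
\]
Hence $yy''\ge(1+\frac1d)(y')^2$, which says that $y^{-1/d}$ is concave. If $u$ existed for all $t\ge0$, then $y'$ would become positive, and the positive concave function $y^{-1/d}$ would have negative slope on a half-line. This is impossible. Negative times are symmetric.
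\end{proof}

\section{Proof of the main theorem}\label{S:main}

From now on, either $\mu=1$, or $\mu=-1$ with $2E<M_Q$ and $\|u_0\|_2^2<M_Q$. Thus $u$ is global and $\|v(t)\|_{H^1}\le A$ for some $A=A(d,E)$. By Corollary \ref{crit} and time reversal, it remains to prove that $S_{[0,\infty)}(u)<\infty$. We deduce this from three ingredients, proved in Sections \ref{S:decay}--\ref{S:limit}.

\subsection{Moving frames}
To $\Gamma=(\lambda,\xi,t_0,x_0)\in(0,\infty)\times\R^d\times\R\times\R^d$ we attach coordinates $(s,y)$, a phase $\theta$ and a rescaling operator $\cR$:
\begin{gather*}
t=t_0+\lambda^2s,\qquad x=x_0+\lambda y+\lambda^2s\nabla\omega(\xi),\\
\theta=\xi\cdot(x-x_0)-\jb\xi(t-t_0)=\lambda\xi\cdot y-\frac{\lambda^2s}{\jb\xi},\qquad (\cR F)(s,y)=\lambda^{\frac d2}e^{-i\theta}F(t,x).
\end{gather*}
The map $\cR$ preserves the space-time $L^p$ norm, and the $L^2$ norm at corresponding times. Set
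\[
\Omega(\zeta)=\lambda^2\Big(\omega\big(\xi+\tfrac\zeta\lambda\big)-\omega(\xi)-\nabla\omega(\xi)\cdot\tfrac\zeta\lambda\Big),\qquad m(\zeta)=\big\langle\xi+\tfrac\zeta\lambda\big\rangle^{-1}.
\]
The function $\Omega$ is strictly convex and $0\le\Omega(\zeta)\le\frac12|\zeta|^2$. Testing on plane waves gives
\begin{equation}\label{conj}
(i\partial_s-\Omega(D))\cR=\lambda^2\cR(i\partial_t-\jn),\qquad m(D)\cR=\cR\jn^{-1}.
\end{equation}
In particular there is a unitary operator $U$ on $L^2$ such that
\[
\cR\big(e^{-it\jn}g\big)=e^{-is\Omega(D)}Ug .
\]
Rescaling \eqref{disp} and \eqref{str}, we have, uniformly in $\Gamma$,
\begin{equation}\label{resc}
\|e^{-is\Omega(D)}m(D)\psi\|_p\lesssim|s|^{-\frac2p}\|\psi\|_{p'},\qquad\|e^{-is\Omega(D)}m(D)\psi\|_{L^p_{s,y}}\lesssim\|\psi\|_2 .
\end{equation}

A \emph{frame} is a sequence $\Gamma_n=(\lambda_n,\xi_n,t_n,x_n)$ with $\lambda_n\to\infty$ and $\xi_n\to\xi_\infty\in\R^d$. The objects attached to $\Gamma_n$ carry its indices. Locally uniformly, with all derivatives,
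\begin{equation}\label{symb}
\Omega_n(\zeta)\to\Omega_\infty(\zeta):=\tfrac12\zeta\cdot\nabla^2\omega(\xi_\infty)\zeta,\qquad m_n(\zeta)\to\jb{\xi_\infty}^{-1}.
\end{equation}

\begin{lemma}\label{frames}
For any two frames $\Gamma_n,\Gamma_n'$, one of the following holds along a subsequence.
\begin{enumerate}
\item[(a)] Whenever $\cR_nF_n$ and $\cR_n'F_n$ both converge weakly in $L^p_{s,y}$, the two limits have the same norm.
\item[(b)] $\jb{U_n^{-1}\psi,(U_n')^{-1}\psi'}\to0$ for all $\psi,\psi'\in L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_n=\lambda_n'/\lambda_n$ and $\zeta_n=\lambda_n(\xi_n'-\xi_n)$, and let $(s_n,y_n)$ be the $\Gamma_n$-coordinates of $(t_n',x_n')$. From the definitions, for some constants $|c_n|=1$,
\begin{equation}\label{change}
\begin{gathered}
(\cR_n'\cR_n^{-1}F)(s',y')=c_nr_n^{\frac d2}e^{-i(\zeta_n\cdot y-\Omega_n(\zeta_n)s)}F(s,y),\\
s=s_n+r_n^2s',\qquad y=y_n+r_ny'+r_n^2s'\nabla\Omega_n(\zeta_n).
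\end{gathered}
\end{equation}
Pass to a subsequence along which each of $c_n,\log r_n,\zeta_n,s_n,y_n$ converges or tends to infinity in modulus. If all converge, the operators \eqref{change} converge strongly to an isometry of $L^p_{s,y}$, and their adjoints converge strongly on $L^{p'}_{s,y}$. This gives (a).

Otherwise we prove (b), for which we may assume $\widehat\psi,\widehat{\psi'}\in C_c^\infty$. Take $F=e^{-is\Omega_n(D)}\psi$ and $s'=0$ in \eqref{change}. This shows that the pairing in (b) has the same modulus as
\[
\jb{e^{-is_n\Omega_n(D)}\psi,\psi_n'},\qquad\psi_n'(y)=r_n^{-\frac d2}e^{i\zeta_n\cdot y}\psi'\big(\tfrac{y-y_n}{r_n}\big).
\]
This is bounded by $r_n^{d/2}\int|\widehat\psi(\zeta)||\widehat{\psi'}(r_n(\zeta-\zeta_n))|\dd\zeta$, which tends to zero unless $\log r_n$ and $\zeta_n$ both converge. If they do and $|s_n|\to\infty$, the pairing is $O(|s_n|^{-2/p})$ by \eqref{resc}, because $m_n(D)^{-1}\psi$ and $\psi_n'$ are bounded in $L^{p'}$. In the remaining case only $y_n$ diverges. Then $e^{-is_n\Omega_n(D)}\psi$ converges in $L^2$ while $\psi_n'\wto0$.
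\end{proof}

\subsection{Three ingredients}

\begin{theorem}[Decay of the free evolution]\label{decay}
There are $T_n\to\infty$ such that
\[
\sup_{t\ge T_n}\|z_{T_n}(t)\|_p\to0 .
\]
\end{theorem}

Define $\varphi$ by $\widehat\varphi=1_{[0,1)^d}$, and note that $\varphi\in L^{p'}$.

\begin{theorem}[Inverse Strichartz estimate on an interval]\label{inverse}
Given $A,\e>0$, there is $c>0$ with the following property. Let $z=e^{-it\jn}g$ with $\|g\|_{H^1}\le A$, and let $J$ be a compact interval with $\|z\|_{L^p_{t,x}(J)}\ge\e$. Then there is $\Gamma=(\lambda,\xi,t_0,x_0)$ such that $|\xi|\le c^{-1}$, $[t_0,t_0+c\lambda^2]\subseteq J$, and
\begin{equation}\label{bubble}
|\jb{(\cR z)(s),\varphi}|\ge c\qquad\text{for }0\le s\le c .
\end{equation}
\end{theorem}

\begin{theorem}[Weak limits at large scale]\label{limit}
Let $c>0$, and let $I_n=[a_n,b_n]$ satisfy $\sup_nS_{I_n}(u)<\infty$. Let $\Gamma_n$ be a frame with $|\xi_n|\le c^{-1}$ and $[t_n,t_n+c\lambda_n^2]\subseteq I_n$. Suppose that
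\[
U_nz_{a_n}(0)\wto\phi\ \text{ in }L^2,\qquad\cR_n(1_{I_n}v)\wto w\ \text{ in }L^p_{s,y}.
\]
Then the following hold, with constants depending only on $d$, $E$ and $c$.
\begin{enumerate}
\item[(i)] $\|e^{-is\Omega_\infty(D)}\phi\|_{L^p_{s,y}([0,c])}\lesssim\|w\|_{L^p_{s,y}}+\|w\|_{L^p_{s,y}}^{p-1}$.
\item[(ii)] If $\|u(a_n)\|_p\to0$, then $\|w\|_{L^p_{s,y}}\lesssim\|\phi\|_2$.
\end{enumerate}
\end{theorem}

The point of the last theorem is that the constants do not involve $\sup_nS_{I_n}(u)$.

\subsection{Counting the bubbles}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $S_{[0,\infty)}(u)=\infty$, and fix an integer $K\ge1$. We show that $K\lesssim1$, where all implicit constants in this proof depend only on $d$ and $E$. Since $K$ is arbitrary, this is a contradiction. We pass to subsequences in $n$ freely.

{\bf Step 1. The bubbles have large scale.}
Take $T_n$ from Theorem \ref{decay}. Choose $T_n=a_n^1<\dots<a_n^{K+1}$ so that $S_{J_n^k}(u)=\eta^p$ on each $J_n^k=[a_n^k,a_n^{k+1}]$, and write $z_n^k=z_{a_n^k}$. By \eqref{small1}, $\|z_n^k\|_{L^p_{t,x}(J_n^k)}\ge\eta/2$. Theorem \ref{inverse} applied to $z_n^k$ and $J_n^k$ gives parameters $\Gamma_n^k$, with $c=c(d,E)$.

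By \eqref{bubble} and H\"older's inequality, $\|z_n^k(t)\|_p\gtrsim(\lambda_n^k)^{-2/p}$ on a subinterval of $J_n^k$ of length $c(\lambda_n^k)^2$. Iterating \eqref{small1} and using \eqref{str}, we get
\[
(\lambda_n^k)^{-\frac1p}\lesssim\|z_n^k\|_{L^{2p}_tL^p_x(J_n^k)}\le2^K\|z_{T_n}\|_{L^{2p}_tL^p_x([T_n,\infty))}\le2^K\|z_{T_n}\|_{L^p_{t,x}}^{\frac12}\sup_{t\ge T_n}\|z_{T_n}(t)\|_p^{\frac12}\to0 .
\]
So we may assume that each $\Gamma^k_n$ is a frame.

{\bf Step 2. Each bubble survives in the limit.}
By \eqref{small1} and \eqref{str}, $1_{J_n^l}v$ is bounded in $L^p_{t,x}$. We may therefore assume that for all $k,l$
\[
\cR_n^k(1_{J_n^l}v)\wto w^{k,l}\ \text{ in }L^p_{s,y},\qquad U_n^kz_n^k(0)\wto\psi^k,\quad U_n^kz_{T_n}(0)\wto\phi^k\ \text{ in }L^2,
\]
and that the $s$-coordinate of $a_n^l$ in the frame $\Gamma_n^k$ converges in $[-\infty,\infty]$. Letting $n\to\infty$ in \eqref{bubble} gives $|\jb{e^{-is\Omega^k_\infty(D)}\psi^k,\varphi}|\ge c$ for $0\le s\le c$. Hence Theorem \ref{limit}(i), with $I_n=J_n^k$, yields
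\begin{equation}\label{lower}
\|w^{k,k}\|_{L^p_{s,y}}\gtrsim1 .
\end{equation}
For fixed $k$, the functions $w^{k,l}$ are supported in non-overlapping time intervals. Also $\|u(T_n)\|_p\le\|z_{T_n}(T_n)\|_p\to0$. Hence Theorem \ref{limit}(ii), with $I_n=[T_n,a_n^{K+1}]$, yields
\begin{equation}\label{upper}
\sum_{l=1}^K\|w^{k,l}\|_{L^p_{s,y}}^p=\Big\|\sum_{l=1}^Kw^{k,l}\Big\|_{L^p_{s,y}}^p\lesssim\|\phi^k\|_2^p .
\end{equation}

{\bf Step 3. Bessel's inequality.}
We may assume that every pair of our frames satisfies (a) or (b) of Lemma \ref{frames}. Let $\mathcal K\subseteq\{1,\dots,K\}$ be a maximal set whose frames satisfy (b) pairwise. Then
\[
0\le\Big\|z_{T_n}(0)-\sum_{k\in\mathcal K}(U_n^k)^{-1}\phi^k\Big\|_2^2=\|v(T_n)\|_2^2-\sum_{k\in\mathcal K}\|\phi^k\|_2^2+o(1),
\]
so $\sum_{k\in\mathcal K}\|\phi^k\|_2^2\le A^2$. By maximality, for every $l$ there is $k\in\mathcal K$ such that $\Gamma_n^k$ and $\Gamma_n^l$ satisfy (a). For this $k$, the functions $w^{k,l}$ and $w^{l,l}$ have the same norm. By \eqref{lower}, \eqref{upper} and $p>2$,
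\[
K\lesssim\sum_{l=1}^K\|w^{l,l}\|_{L^p_{s,y}}^p\le\sum_{k\in\mathcal K}\sum_{l=1}^K\|w^{k,l}\|_{L^p_{s,y}}^p\lesssim\sum_{k\in\mathcal K}\|\phi^k\|_2^p\le A^p.\qedhere
\]
\end{proof}

\section{Morawetz estimate: proof of Theorem \ref{decay}}\label{S:decay}

In this section constants may depend on $d$ and $E$, and repeated indices are summed. Put
\[
e=\tfrac12(u_t^2+|\nabla u|^2+u^2)+\tfrac\mu p|u|^p,\qquad\mathbf m=-u_t\nabla u,\qquad\ell=u_t^2-e .
\]
These densities lie in $C_tL^1_x$, and in the sense of distributions
\begin{gather}
\partial_te+\dv\mathbf m=0,\qquad\partial_t\mathbf m_j+\partial_k(\partial_ju\,\partial_ku+\delta_{jk}\ell)=0,\label{cons}\\
\ell=\tfrac12\big(\partial_t(uu_t)-\dv(u\nabla u)\big)+\tfrac\mu{d+2}|u|^p.\label{lag}
\end{gather}
These are the usual identities obtained by multiplying \eqref{NLKG} by $u_t$, $\partial_ju$ and $u$. To justify them, let first $v(0)\in H^{3/2}$. Then \eqref{small2} shows that $\nabla_{t,x}u\in L^p_{t,x}$ locally in time, while $f(u)\in L^{p'}_{t,x}$, so one may mollify in $x$ and pass to the limit. The general case follows by continuous dependence.

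\begin{lemma}[Mass on spacelike graphs]\label{graph}
Let $\mu=-1$, and let $\tau:\R^d\to\R$ be bounded and Lipschitz with $|\nabla\tau|\le1$. Then $u^\tau(x)=u(\tau(x),x)$ satisfies $\|u^\tau\|_2^2\le2E$.
\end{lemma}

\begin{proof}
We use the representative $u(t,x)=u_0(x)+\int_0^tu_t(s,x)\dd s$. For $|\tau|,|\tau'|\le T$,
\begin{equation}\label{cont}
\|u^\tau-u^{\tau'}\|_2^2\le\|\tau-\tau'\|_\infty\|u_t\|^2_{L^2_{t,x}([-T,T])}.
\end{equation}
For almost every $\sigma\in\R$, the function $g=u^{\tau+\sigma}$ lies in $H^1$, and $\nabla g$ is the value of $\nabla u+u_t\nabla\tau$ on the graph $t=\tau(x)+\sigma$. Test the first law in \eqref{cons} against $\Phi(t-\tau(x))$, where $\Phi'\in C_c^\infty(\R)$. This gives
\[
E\int_\R\Phi'=\iint\Phi'(t-\tau(x))\,(e+u_t\nabla u\cdot\nabla\tau)\dd x\dd t .
\]
As $\Phi'$ is arbitrary, for almost every $\sigma$ we obtain
\[
2E=\int_{\R^d}|\nabla g|^2+g^2-\tfrac2p|g|^p+(1-|\nabla\tau|^2)\,u_t(\tau(x)+\sigma,x)^2\dd x .
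\]
By \eqref{GN}, $\|g\|_2^2$ cannot lie in the interval $(2E,M_Q)$. By \eqref{cont}, neither can $\|u^\tau\|_2^2$. The same applies to $\vartheta\tau$ for $0\le\vartheta\le1$. Since $\|u^{\vartheta\tau}\|_2^2$ is continuous in $\vartheta$ and is at most $2E$ when $\vartheta=0$, the lemma follows.
\end{proof}

\begin{proposition}\label{mor}
For every $L>0$, $\liminf_{T\to\infty}S_{[T-L,T]}(u)=0$.
\end{proposition}

\begin{proof}
{\bf Step 1. Outside the light cone.}
Let $\e>0$. For large $R\ge1$, the data agree on $\{|x|>R\}$ with data that are small in $H^1\times L^2$. The solution with those data stays small, by energy conservation and Proposition \ref{var}, and it agrees with $u$ on $\{|x|>R+t,\ t\ge0\}$. The claim is invariant under time translation. After translating by $R$, we may thus assume
\begin{equation}\label{ext}
\int_{|x|>t}u_t^2+|\nabla u|^2+|u|^p\dd x\le\e\qquad\text{for }t\ge R .
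\end{equation}
The constants below do not depend on $\e$ or $R$.

{\bf Step 2. The Morawetz identity.}
Write $\beta=x/t$ and $Yu=\nabla u+\beta u_t$. Fix $h\in C_c^\infty(\R^d)$ with $h(\beta)=\frac12|\beta|^2$ for $|\beta|\le1$, let $h_{jk}=\partial_j\partial_kh$, and put
\[
M(t)=\int_{\R^d}\nabla h(\beta)\cdot\mathbf m+\big(h(\beta)-\beta\cdot\nabla h(\beta)\big)e\dd x .
\]
Then $|M(t)|\lesssim1$. By \eqref{cons} and $e=u_t^2-\ell$,
\begin{align*}
M'(t)&=\frac1t\int h_{jk}(\beta)\big(\partial_ju\,\partial_ku+\delta_{jk}\ell-2\beta_j\mathbf m_k+\beta_j\beta_ke\big)\dd x\\
&=\frac1t\int h_{jk}(\beta)\,Y_ju\,Y_ku+b(\beta)\ell\dd x,
\end{align*}
where $b=(\delta_{jk}-\beta_j\beta_k)h_{jk}$ equals $d-|\beta|^2$ for $|\beta|\le1$. Insert \eqref{lag} and integrate over $[R,T]$. The divergence terms contribute $O(1)$ after an integration by parts, because $|\nabla_{t,x}(t^{-1}b(x/t))|\lesssim t^{-2}$. Using \eqref{ext} on the remaining terms in $\{|x|>t\}$, we find
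\begin{equation}\label{mor1}
\int_R^T\!\!\int_{|x|<t}\Big(|Yu|^2+\mu\frac{d-|\beta|^2}{d+2}|u|^p\Big)\dd x\frac{\dd t}t\le C(1+\e\log T).
\end{equation}
Introduce the bounded functions
\[
\mathcal G(t)=\int_{|x|<t}|Yu|^2\dd x,\qquad\mathcal P(t)=\frac d{d+2}\int_{|x|<t}|u|^p\dd x .
\]
We claim that
\begin{equation}\label{mor2}
\int_R^T\mathcal P(t)\frac{\dd t}t\lesssim1+\e\log T .
\end{equation}
For $\mu=1$ this is immediate from \eqref{mor1}.

{\bf Step 3. Coercivity for $\mu=-1$.}
Let $\chi(t)=\min\{1,\dist(t,\R\setminus[R,T])\}$. For $\rho>0$, let $g_\rho(x)$ be the value of $\chi u$ on the hyperboloid $t=\sqrt{\rho^2+|x|^2}$. Lemma \ref{graph}, with $\tau=\min\{T,\sqrt{\rho^2+|x|^2}\}$, gives $\|g_\rho\|_2^2\le2E$. For almost every $\rho$ we have $g_\rho\in H^1$ and $\nabla g_\rho=\chi Yu+\beta\chi'u$, and \eqref{GN} gives
\[
\tfrac d{d+2}\|g_\rho\|_p^p\le\kappa\|\nabla g_\rho\|_2^2 .
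\]
Integrate this against $\rho\dd\rho$, which equals $t\dd t$ for fixed $x$. Since $\chi=1$ on $[R,T]$ outside a set of measure at most $2$, we get
\[
H(T):=\int_R^T(\kappa\mathcal G-\mathcal P)\,t\dd t\ge-CT\qquad\text{for all }T\ge R .
\]
Consequently
\[
\int_R^T(\kappa\mathcal G-\mathcal P)\frac{\dd t}t=\frac{H(T)}{T^2}+2\int_R^T\frac{H(t)}{t^3}\dd t\ge-C .
\]
On the other hand, \eqref{mor1} gives $\int_R^T(\mathcal G-\mathcal P)\frac{\dd t}t\le C(1+\e\log T)$. As $(1-\kappa)\mathcal P=\kappa(\mathcal G-\mathcal P)-(\kappa\mathcal G-\mathcal P)$ and $\kappa<1$, we obtain \eqref{mor2}.

{\bf Step 4. Conclusion.}
By \eqref{ext} and \eqref{mor2}, $\int_R^T\|u(t)\|_p^p\frac{\dd t}t\lesssim1+\e\log T$. If $S_{[T-L,T]}(u)\ge\delta$ for all large $T$, the left side is at least $(\delta/L-o(1))\log T$, so $\delta\lesssim L\e$. Since $\e$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
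Choose $T_n\ge n$ with $S_{[T_n-n,T_n]}(u)\to0$, and write
\[
z_{T_n}=z_0+(z_{T_n-n}-z_0)+(z_{T_n}-z_{T_n-n}).
\]
By Sobolev embedding, $\|P_{>N}z_{T_n}(t)\|_p\lesssim N^{-2/(d+2)}$. So it suffices to treat $P_{\le N}$ of each term, with $N$ fixed. The first tends to zero in $L^p$ as $t\to\infty$, by \eqref{disp} and density. The third tends to zero in $L^\infty_tH^{1/2}$ by \eqref{str}, and Bernstein's inequality applies.

For the second, let $r=\frac{2d}{d-3}\in(p,\infty]$. Then $(p-1)r'=\frac{2(d+4)}{d+3}\in(2,p)$, so $f(u)$ is bounded in $L^{r'}$. By \eqref{displow}, for $t\ge T_n$,
\[
\|P_{\le N}(z_{T_n-n}-z_0)(t)\|_r\lesssim_N\int_0^{T_n-n}(t-s)^{-\frac32}\dd s\lesssim n^{-\frac12}.
\]
Interpolation with the $L^2$ bound finishes the proof.
\end{proof}

\section{Concentration on an interval: proof of Theorem \ref{inverse}}\label{S:inverse}

We quote two restriction estimates. Let $z=e^{-it\jn}g$ with $\widehat g$ supported in $[-N,N]^d$, and write $z_\cC=P_\cC z$ and $g_\cC=P_\cC g$. The first is the Stein-Tomas theorem in the Lorentz space $L^{p,2}$:
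\begin{equation}\label{BS}
\int_0^\infty\big(\alpha^p\,|\{(t,x):|z|>\alpha\}|\big)^{\frac2p}\frac{\dd\alpha}\alpha\lesssim_N\|g\|_2^2 .
\end{equation}
This is the dual form of \cite[Theorem 1.1]{BS} for a smooth compactly supported measure on the hyperboloid in $\R^{1+d}$, whose Fourier transform decays with exponent $d/2$.

The second is Tao's bilinear estimate for elliptic surfaces \cite[Section 9]{T}; see \cite[Section 1.3]{Ca} for a version that covers all scales. Let $\frac{d+3}{d+1}<q\le2$, and let $\cC,\cC'\subseteq[-N,N]^d$ be cubes of side $\lambda^{-1}$ with $\dist(\cC,\cC')\sim\lambda^{-1}$. Then
\begin{equation}\label{Tao}
\|z_\cC z_{\cC'}\|_{L^q_{t,x}}\lesssim_{N,q}\lambda^{\frac{d+2}q-d}\|g_\cC\|_2\|g_{\cC'}\|_2 .
\end{equation}
We combine these by a Whitney decomposition, as in \cite{TVV,BV}. Working on a single level set lets us stop the decomposition at one scale and stay inside $J$.

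\begin{proof}[Proof of Theorem \ref{inverse}]
Constants may depend on $d,A,\e$. By \eqref{str} there is a dyadic $N\sim1$ such that the frequencies outside $[-N,N)^d$ contribute at most $\e/2$ to $\|z\|_{L^p_{t,x}}$. We discard them. This is harmless, since \eqref{bubble} will involve only $z_\cC$ for a cube $\cC\subseteq[-N,N)^d$.

{\bf Step 1. The scale.}
Let $X_\alpha=\{(t,x)\in J\times\R^d:|z|>\alpha\}$. By \eqref{BS},
\[
1\lesssim\int_0^\infty\alpha^p|X_\alpha|\frac{\dd\alpha}\alpha\lesssim\sup_\alpha\big(\alpha^p|X_\alpha|\big)^{1-\frac2p}.
\]
So for some $\Lambda>0$ we have $|z|>\Lambda^{-d/2}$ on a set $X\subseteq J\times\R^d$ with $|X|\gtrsim\Lambda^{d+2}$. Bernstein's inequality gives $\Lambda\gtrsim1$.

{\bf Step 2. The cube.}
For dyadic $\lambda\ge N^{-1}$, divide $[-N,N)^d$ into dyadic cubes of side $\lambda^{-1}$. Say that two of them touch if their closures meet, and let $Z_\lambda=\sum z_\cC z_{\cC'}$, summed over the ordered pairs that touch. Then $Z_{1/N}=z^2$, and $Z_{\lambda/2}-Z_\lambda$ is the sum over the pairs that do not touch but whose parents do. Each cube occurs in $O(1)$ such pairs.

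Fix $\frac{d+3}{d+1}<q<\frac{d+2}d$. By \eqref{Tao}, the Cauchy-Schwarz inequality and a geometric series, $\|z^2-Z_\lambda\|_{L^q_{t,x}}\lesssim\lambda^{\frac{d+2}q-d}$. Hence
\[
\big|\{|z^2-Z_\lambda|>\tfrac12\Lambda^{-d}\}\big|\lesssim(\lambda/\Lambda)^{d+2-dq}\Lambda^{d+2}.
\]
Let $\lambda$ be the largest dyadic number not exceeding $\max\{N^{-1},\delta\Lambda\}$, where $\delta$ is a small constant. Then $\lambda\sim\Lambda$, and the set on the left has measure at most $|X|/2$; it is empty if $\lambda=N^{-1}$. Thus $|Z_\lambda|\ge\frac12\Lambda^{-d}$ on half of $X$. For touching pairs the sets $\cC+\cC'$ have bounded overlap, so Plancherel's theorem in $x$ gives
\begin{equation}\label{four}
\lambda^{2-d}\lesssim\|Z_\lambda\|_{L^2_{t,x}(J)}^2\lesssim\sum_\cC\|z_\cC\|_{L^4_{t,x}(J)}^4 .
\end{equation}

Let $B=\max_\cC\|z_\cC\|_{L^\infty_{t,x}(J)}$, so that $B\lesssim\lambda^{-d/2}$ by Bernstein's inequality. We estimate the right side of \eqref{four} in two ways. It is at most $B^2|J|\sum_\cC\|g_\cC\|_2^2\lesssim\lambda^{-d}|J|$, whence $|J|\gtrsim\lambda^2$. By \eqref{str} and $2<p<4$, it is also $\lesssim B^{4-p}\sum_\cC\|g_\cC\|_2^p\lesssim B^{2(d-2)/d}$, whence $B\gtrsim\lambda^{-d/2}$.

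{\bf Step 3. The parameters.}
Choose $\cC=\xi+\lambda^{-1}[0,1)^d$ and $(t_0,x_0)\in J\times\R^d$ with $|z_\cC(t_0,x_0)|\gtrsim\lambda^{-d/2}$. For these parameters, $|\jb{(\cR z)(0),\varphi}|\gtrsim1$. The function $s\mapsto\jb{(\cR z)(s),\varphi}=\jb{Ug,e^{is\Omega(D)}\varphi}$ has derivative $O(1)$, since $0\le\Omega\le d/2$ on $[0,1)^d$. So its modulus is at least $c$ for $|s|\le c$, if $c$ is small enough.

We may also assume $|J|\ge2c\lambda^2$. Then $J$ contains $[t_0,t_0+c\lambda^2]$ or $[t_0-c\lambda^2,t_0]$. In the second case we move $(t_0,x_0)$ to the point with coordinates $(s,y)=(-c,0)$. This translates $\cR z$ in $s$ and multiplies it by a constant of modulus one.
\end{proof}

\section{The Schr\"odinger limit: proof of Theorem \ref{limit}}\label{S:limit}

We use the following theorem of Dodson.

\begin{theorem}[\cite{D1,D2}]\label{Dodson}
Let $M<\infty$, with $M<M_Q$ if $\mu=-1$. Let $W\in C(I;L^2)\cap L^p_{s,y}(I)$ solve $i\partial_sW+\Delta W=\mu f(W)$ on an interval $I$, and suppose that its conserved mass satisfies $\|W(s)\|_2^2\le M$. Then $\|W\|_{L^p_{s,y}(I)}\le C(d,M)$.
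\end{theorem}

Splitting $I$ into $O_M(1)$ intervals on which this norm is small, and applying the Strichartz estimate on each, we improve the conclusion to
\begin{equation}\label{Dod}
\|W\|_{L^p_{s,y}(I)}\lesssim_M\|W(s)\|_2 .
\end{equation}
We also use the Christ-Kiselev lemma \cite{CK}: if an integral operator $G\mapsto\int_\R k(s,\sigma)G(\sigma)\dd\sigma$ maps $L^a(\R;X_1)$ to $L^b(\R;X_2)$, where $X_1,X_2$ are Banach spaces and $a<b$, then so does its truncation to $\sigma<s$, with norm at most $C(a,b)$ times as large.

\begin{proof}[Proof of Theorem \ref{limit}]
Let $w_n=\cR_n(1_{I_n}v)$ and $\phi_n=U_nz_{a_n}(0)$, and let $I_n'$ be the interval $I_n$ in the variable $s$. After passing to a subsequence, the endpoints of $I_n'$ converge to those of an open, possibly unbounded, interval $I\supseteq(0,c)$. Put
\[
\mathcal N(\theta,\alpha)=e^{-i\theta}f\big(\Re(e^{i\theta}\alpha)\big),\qquad G_n=\mathcal N(\theta_n,w_n).
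\]
The sequence $w_n$ is bounded in $L^\infty_sL^2_y\cap L^p_{s,y}$, so we may assume that $G_n\wto G$ in $L^{p'}_{s,y}$. Both $w$ and $G$ vanish for $s\notin I$. By \eqref{first} and \eqref{conj},
\begin{equation}\label{duhn}
w_n(s)=e^{-is\Omega_n(D)}\phi_n-i\mu\int_{-\infty}^se^{-i(s-\sigma)\Omega_n(D)}m_n(D)G_n(\sigma)\dd\sigma,\qquad s\in I_n'.
\end{equation}
Write $\gamma=\jb{\xi_\infty}$. Steps 1--3 are qualitative, and constants there may depend on the sequences.

{\bf Step 1. The limit of Duhamel's formula.}
Let $\widehat\psi\in C_c^\infty$. By \eqref{symb}, $e^{is\Omega_n(D)}m_n(D)\psi$ converges to $\gamma^{-1}e^{is\Omega_\infty(D)}\psi$ in $L^p_y$ for each $s$. By \eqref{resc} and Bernstein's inequality, its $L^p_y$ norm is $O(\jb s^{-2/p})$. So the convergence holds in $L^p_{s,y}$. Pairing \eqref{duhn} with $\psi$, we see that $w_n(s)$ converges weakly in $L^2$ for every $s\in I$. The limit represents $w$, and
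\begin{equation}\label{duh}
w(s)=e^{-is\Omega_\infty(D)}\phi-\frac{i\mu}\gamma\int_{-\infty}^se^{-i(s-\sigma)\Omega_\infty(D)}G(\sigma)\dd\sigma,\qquad s\in I .
\end{equation}

{\bf Step 2. Local compactness.}
We show that $w_n\to w$ in $L^2_{\rm loc}(\R^{1+d})$. For fixed $R$, Step 1 shows that $P_{\le R}w_n\to P_{\le R}w$ almost everywhere and boundedly. It therefore suffices to prove, for each ball $B\subseteq\R^d$, that
\begin{equation}\label{high}
\limsup_{n\to\infty}\|P_{>R}w_n\|_{L^2(\R\times B)}\lesssim_BR^{-\frac12}.
\end{equation}
This is the local smoothing effect, and we follow the usual proof \cite{KPV}. The function $\Omega_n$ is convex, $\nabla\Omega_n(0)=0$, and $\nabla^2\Omega_n\gtrsim1$ on $\{|\zeta|\le\lambda_n\}$. So once $\lambda_n\ge R$, we have $|\nabla\Omega_n|\gtrsim R$ on $\{|\zeta|\ge R\}$. Split this region into $2d$ sets, on each of which one of the functions $\pm\partial_j\Omega_n$ is $\gtrsim R$.

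Suppose that $\widehat\psi$ is supported in the set where, say, $\partial_1\Omega_n\gtrsim R$. By convexity, the map $\zeta\mapsto(\Omega_n(\zeta),\zeta_2,\dots,\zeta_d)$ is injective there. Changing variables and applying Plancherel's theorem in $(s,y_2,\dots,y_d)$, we get for each $y_1$
\[
\int|e^{-is\Omega_n(D)}\psi|^2\dd s\dd y_2\cdots\dd y_d=\int\frac{|\widehat\psi(\zeta)|^2}{\partial_1\Omega_n(\zeta)}\dd\zeta\lesssim R^{-1}\|\psi\|_2^2 .
\]
Thus $\|P_{>R}e^{-is\Omega_n(D)}\psi\|_{L^2(\R\times B)}\lesssim_BR^{-1/2}\|\psi\|_2$ for all $\psi\in L^2$. This handles the first term of \eqref{duhn}. By the dual of the second estimate in \eqref{resc}, it also handles the integral in \eqref{duhn} if that is extended over all $\sigma\in\R$. Since $p'<2$, the Christ-Kiselev lemma gives \eqref{high}.

{\bf Step 3. Averaging.}
For $\alpha\in\mathbb C$, shifting $\theta$ by $\arg\alpha$ shows that
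\[
\frac1{2\pi}\int_0^{2\pi}\mathcal N(\theta,\alpha)\dd\theta=C_df(\alpha),\qquad C_d=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^p\dd\theta<\frac12 .
\]
The phase $\theta_n$ is linear in $(s,y)$, and $|\partial_s\theta_n|\to\infty$. Approximating $\mathcal N(\cdot,\alpha)$ uniformly by trigonometric polynomials, we deduce from the Riemann-Lebesgue lemma that $\mathcal N(\theta_n,\tilde w)\to C_df(\tilde w)$ in distributions, for every simple function $\tilde w$. Moreover
\[
|\mathcal N(\theta,\alpha)-\mathcal N(\theta,\alpha')|\lesssim(|\alpha|+|\alpha'|)^{p-2}|\alpha-\alpha'|,
\]
and $w_n\to w$ in $L^{p-1}_{\rm loc}$ by Step 2 and the $L^p$ bound. Approximating $w$ by simple functions in $L^{p-1}_{\rm loc}$, we conclude that $G=C_df(w)$. Now (i) follows from \eqref{duh} and the Strichartz estimate for $e^{-is\Omega_\infty(D)}$, whose constant depends only on $d$ and $c$.

{\bf Step 4. The mass of the limit.}
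By \eqref{duh} and the same Strichartz estimate, $w\in C(I;L^2)$, and $e^{is\Omega_\infty(D)}w(s)\to\phi$ in $L^2$ as $s\downarrow\inf I$. The matrix $\nabla^2\omega(\xi_\infty)$ has eigenvalues $\gamma^{-3},\gamma^{-1},\dots,\gamma^{-1}$. Let $\Sigma=(\frac12\nabla^2\omega(\xi_\infty))^{1/2}$, so that $\det\Sigma=2^{-d/2}\gamma^{-(d+2)/2}$. Then
\[
W(s,y)=(C_d/\gamma)^{\frac d4}\,w(s,\Sigma y)
\]
solves $i\partial_sW+\Delta W=\mu f(W)$ on $I$. By conservation of mass,
\[
\|W(s)\|_2^2=(2C_d)^{\frac d2}\gamma\|\phi\|_2^2\le\gamma^2\|\phi\|_2^2 .
\]
By \eqref{conj}, $m_n(D)^{-1}\phi_n$ has $L^2$ norm $\|v(a_n)\|_{H^1}$, and by \eqref{symb} it converges weakly to $\gamma\phi$. If $\|u(a_n)\|_p\to0$, then $\|v(a_n)\|_{H^1}^2\to2E$ by \eqref{first}, and so $\gamma^2\|\phi\|_2^2\le2E$. Since $2E<M_Q$ in the focusing case, \eqref{Dod} applies with $M=2E$. As $1\le\gamma\le\jb{c^{-1}}$, this proves (ii).
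\end{proof}

\end{document}
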